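\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\db}{\bar\partial}
\newcommand{\tF}{\tilde F}

\begin{document}

\title[Minimal $L^2$ integrals with arbitrary gain]
{Minimal $L^2$ integrals with arbitrary gain: concavity, and linearity on
Stein manifolds and Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal $L^2$ integrals attached to modules at boundary
points are concave for every gain $c$ with $c(t)e^{-t}$ decreasing; no lower
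bound on the weight is needed. For arbitrary singular weights on bounded
pseudoconvex domains, and on a larger class of Stein manifolds, we show that
linearity produces a global holomorphic $(n-1,0)$ form solving two first order
equations. This leads to a necessary and sufficient condition for linearity on
hyperconvex manifolds of any dimension. As an application, we characterize
linearity on open Riemann surfaces with no restriction on the singularities of
the weights or on the number of poles.
\end{abstract}

\maketitle

\section{Introduction}

Demailly conjectured, and Guan--Zhou \cite{GZ} proved, that multiplier ideal
sheaves are strongly open. To make this statement effective with a sharp
constant, Guan \cite{G} minimized $L^2$ integrals over all sublevel sets of a
plurisubharmonic function and found that the minimum is a concave function of a
suitable parameter. The concavity was later obtained for measurable gains
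\cite{GY1}, for modules at boundary points \cite{BGY,GMY2,GMY3} and for vector
bundles \cite{GMY5}. In each of these results the total weight is locally
bounded from below outside an analytic set.

The concave function becomes linear when equality holds in an optimal $L^2$
extension theorem, for instance in the Suita conjecture \cite{GZ2}.
Guan--Yuan \cite{GY3} asked for a characterization of this case. Answers are
known on open Riemann surfaces, for finitely many poles and under assumptions
on the singularities \cite{GM,GY1,GY3,GMY3}, and on products of and fibrations
over such surfaces \cite{GY4,BGY5,BGY6,GMY4}. Two cases concerning the Bergman
kernel at one point were settled recently, by W.~Xu \cite{Xu} on the ball and
by Z.-G.~Wang \cite{W} on convex domains. This leaves the following question.

\begin{Question}\label{Q}
Is a lower bound on the weight needed for the concavity? Can linearity be
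characterized for arbitrary weights, and without a product structure?
\end{Question}

We show that the lower bound is not needed. We answer the second part on all
open Riemann surfaces, and on a class of Stein manifolds that contains the
hyperconvex ones.

\subsection{Main result: concavity property with arbitrary gain}\label{s:main}

The setting is that of \cite{GMY3}. Let $M$ be a connected complex manifold of
dimension $n$. We assume that $M\setminus(X\cup Z)$ is a weakly pseudoconvex
K\"ahler manifold, where $Z$ is a proper analytic subset and $X$ is a closed
set across which $L^2$ holomorphic functions extend locally with the same norm.
Let $F\not\equiv0$ be holomorphic on $M$, let $\psi$ and $\varphi+\psi$ be
plurisubharmonic on $M$, and let $T\in[-\infty,+\infty)$. Put
\[
\Psi:=\min\{\psi-2\log|F|,-T\},\qquad D_t:=\{\Psi<-t\}\quad(t\ge T),
\]
with $\Psi:=-T$ on $\{F=0\}$. The function $\Phi:=\varphi+\psi-2\log|F|$ is
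plurisubharmonic on $\{F\neq0\}$.

By a \textbf{gain} we mean any positive function $c$ on $(T,+\infty)$ such that
$\rho(t):=c(t)e^{-t}$ is decreasing (not necessarily strictly). Then
$e^{-\varphi}c(-\Psi)=e^{-\Phi}\rho(-\Psi)$ almost everywhere on $D_T$. For
$(n,0)$ forms we write $\langle u,u'\rangle:=i^{n^2}u\wedge\overline{u'}$,
$|u|^2:=\langle u,u\rangle$ and
\[
(u,u')_t:=\int_{D_t}\langle u,u'\rangle e^{-\Phi}\rho(-\Psi),\qquad
\|u\|_t^2:=(u,u)_t .
\]
The holomorphic $(n,0)$ forms on $D_t$ of finite norm form a Hilbert space
$\cH_t$ (Lemma \ref{l:key}).

For $z\in M$, let $J(\Psi)_z$ be the direct limit of the spaces
$\mathcal O(D_t\cap V)$ as $t\to+\infty$ and the neighborhood $V$ of $z$
shrinks. It is an $\mathcal O_{M,z}$-module. Let $I_z\subset H_z$ be the
submodules of germs that are square integrable on some $D_t\cap V$ against
$e^{-\Phi}$ and against $e^{-\Phi}\rho(-\Psi)$ respectively. (In \cite{GMY3},
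$I_z$ is written $I(\varphi+\Psi)_z$.) The germ $u_z$ of an $(n,0)$ form is
identified with the germ of its coefficient.

Fix a set $Z_0\subset\bigcap_{t>T}\overline{D_t}$ and modules
$I_z\subset J_z\subset J(\Psi)_z$ for $z\in Z_0$. Fix also a holomorphic
$(n,0)$ form $f$ on the intersection of some $D_t$ with a neighborhood of
$Z_0$. Set
\begin{align*}
\cA_t&:=\{u\in\cH_t:(u-f)_z\in J_z\text{ for all }z\in Z_0\},\\
\cN_t&:=\{u\in\cH_t:u_z\in J_z\text{ for all }z\in Z_0\}.
\end{align*}
The \textbf{minimal $L^2$ integral} is $G(t):=\inf\{\|u\|_t^2:u\in\cA_t\}$.
Let $h(t):=\int_{T_1}^t\rho(s)ds$, where $T_1>T$ is fixed.

\begin{Theorem}\label{t:concave}
Let $c$ be any gain, and suppose that $G\not\equiv+\infty$. Then $G(t)<+\infty$
for all $t>T$, the function $G(h^{-1}(r))$ is concave on $h((T,+\infty))$, and
$\lim_{t\to+\infty}G(t)=0$.

If moreover $\rho$ is integrable near $T$, or $\cA_t$ is closed in $\cH_t$ for
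some $t>T$, then $\lim_{t\to T+0}G(t)=G(T)$.
\end{Theorem}

Theorem 1.4 of \cite{GMY3} has the following additional hypothesis: for each
$t>T$ there is a closed set $E\subset Z\cap\{\Psi=-\infty\}$ such that
$e^{-\varphi}c(-\Psi)$ has a positive lower bound on $K\cap D_t$ for every
compact $K\subset M\setminus E$. Under this hypothesis $\cA_t$ is closed
\cite[Remark 2.11 and Lemma 2.12]{GMY3}, so Theorem \ref{t:concave} contains
that result. The hypothesis fails, for example, whenever $\varphi=0$, $F=1$,
$c(t)\to0$ and $\{\psi=-\infty\}$ lies in no proper analytic subset. The new
ingredient is Lemma \ref{l:key}. Once it is available, we adapt the scheme of
\cite{G,GMY3} to sets $\cA_t$ that need not be closed.

\begin{Remark}
The limit at $T$ does require an assumption. Take $M=\mathbb C$, $T=-\infty$,
$F=z$, $\psi=4\log|z|$, $\varphi=-2\log|z|$ and $\rho(t)=e^{-\sinh t}$, so that
the weight is $\exp\frac12(|z|^2-|z|^{-2})$. Let $Z_0=\{0\}$, $f=e^{1/z}dz$,
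and let $J_0$ consist of the meromorphic germs. Subtracting from $f$ the partial
sums of its Laurent series gives $G(t)=0$ for all real $t$. On the other hand
$\cH_T=\{0\}$, and so $G(T)=+\infty$.
\end{Remark}

A nonnegative concave function on a half-line that tends to $0$ at $+\infty$
is zero. Hence $\hat h(t):=\int_t^{+\infty}\rho(s)ds$ is finite for $t>T$,
unless $G$ is identically $0$ or $+\infty$ on $(T,+\infty)$. We assume this
finiteness whenever we discuss linearity. We say that \textbf{$G$ is linear}
if $G(t)=k\hat h(t)$ for all $t>T$, with a constant $k\in(0,+\infty)$.

The next statement extends \cite[Corollary 1.7]{GMY3} (see also \cite{GM,XZ})
to all gains. The bar denotes closure in $\cH_t$.

\begin{Corollary}\label{c:common}
If $G$ is linear, then there is a holomorphic $(n,0)$ form $\tF$ on $D_T$ with
$\tF\in\overline{\cA_t}$ and $\|\tF\|_t^2=G(t)$ for all $t>T$. Moreover
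\begin{align}
\int_{D_T}|\tF|^2e^{-\Phi}a(-\Psi)&=k\int_T^{+\infty}a(s)ds,\label{e:push}\\
\int_{D_t}\langle u,\tF\rangle e^{-\Phi}a(-\Psi)&=0\qquad(t>T,\ u\in\cN_t).
\label{e:orth}
\end{align}
Here $a$ is a Borel function, which is nonnegative in \eqref{e:push} and makes
the integral absolutely convergent in \eqref{e:orth}.
\end{Corollary}

\subsection{Main result: linearity on Stein manifolds}

The first derivatives of a plurisubharmonic function are locally integrable.
Equations involving them are understood almost everywhere.

\begin{Theorem}\label{t:stein}
Let $c$ be any gain and $T>-\infty$. Assume that $D_T$ is Stein and carries a
K\"ahler form $\omega=i\partial\db\eta$ with $|\partial\eta|_\omega$ bounded.
If $G$ is linear, then there is a holomorphic $(n-1,0)$ form $\gamma$ on $D_T$
with the following properties:

$(1)$ $\partial\gamma=\partial\Phi\wedge\gamma$ and
$\int_{D_T}|\gamma|_\omega^2e^{-\Phi}(1-e^{\Psi+T})^2dV_\omega<+\infty$;

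$(2)$ $\partial\Psi\wedge\gamma=\tF$ for a holomorphic form $\tF\not\equiv0$
which lies in $\overline{\cA_t}$ for all $t>T$;

$(3)$ $\lim_{s\to+\infty}\int_{\{s<-\Psi<s+1\}}\langle u,\tF\rangle e^{-\Phi}=0$
for all $t>T$ and $u\in\cN_t$.

Conversely, if $\omega$ is complete and such a form $\gamma$ exists, then $G$
is linear and $G(t)=\|\tF\|_t^2$ for $t>T$.
\end{Theorem}

Applying $\db$ to the two equations gives
$\partial\db\psi\wedge\gamma=\partial\db(\varphi+\psi)\wedge\gamma=0$ as
currents on $D_T$. Thus both Levi forms vanish in the direction of one singular
holomorphic foliation by curves. For general weights it was known that
linearity excludes strict plurisubharmonicity (see \cite{BGY8}).

\begin{Remark}\label{r:stein}
(a) If $\varrho<0$ is smooth and strictly plurisubharmonic on $D_T$, one can
take $\eta=-\log(-\varrho)$. So the necessity holds for all $\varphi,\psi,F$
on every bounded pseudoconvex domain $M\subset\mathbb C^n$.

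(b) This $\omega$ is complete if $\varrho$ is an exhaustion, that is, if $D_T$
is hyperconvex. Zeros of $F$ can also be allowed. If $M$ is the unit ball,
$|F|<1$ and $e^\psi$ is smooth, take
\[
\eta=-\log(1-|z|^2)-\log(1-e^{\Psi+T})-\log(-\log|F|).
\]
Each term has bounded gradient and the sum of their absolute values exhausts
$D_T$, so $\omega$ is complete. For $n\ge2$ we prove no converse without
completeness.

(c) Suppose that $\omega$ is complete, some $D_t$ is relatively compact in $M$,
$Z_0=\bigcap_t\overline{D_t}$ and $J_z=I_z$ for all $z\in Z_0$. Then $(3)$
follows from $(1)$ and $(2)$.
\end{Remark}

Extracting a holomorphic vector field from equality in H\"ormander's estimate
is an idea of Berndtsson \cite{B}. The closest precedent for Theorem
\ref{t:stein} is \cite[Section 3]{W}, where $\varphi=0$, $\psi$ is a multiple
of a Green function that is locally Lipschitz off its pole, and a vector field
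is obtained near the pole. A quadratic cut-off and the completed square in
\eqref{e:square} below occur there. What we add is the global form $\gamma$,
the equation $\partial\gamma=\partial\Phi\wedge\gamma$, arbitrary singular
weights, and the converse.

Here is a case in which the two equations can be solved.

\begin{Corollary}\label{c:bal}
Let $M\subset\mathbb C^n$ be a bounded pseudoconvex balanced domain with
Minkowski function $\mu$. Let $\varphi$ be plurisubharmonic on $M$, with
$e^{-\varphi}$ integrable near $0$. Take $\psi=2n\log\mu$, $F=1$, $T=0$, $c=1$,
$Z_0=\{0\}$, $f=dz_1\wedge\dots\wedge dz_n$, and let $J_0$ be the maximal
ideal. Then $G$ is linear if and only if $\varphi=2\log|g|$ for some
$g\in\mathcal O(M)$.
\end{Corollary}

On the ball, Xu \cite{Xu} reached this conclusion from equality in the optimal
$L^2$ extension theorem, which implies linearity.

\subsection{An application: linearity on open Riemann surfaces}

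Now let $M=\Omega$ be an open Riemann surface. Put
$q_z:=\frac12\nu(\psi,z)-\operatorname{ord}_zF$, where the Lelong number is
normalized by $\nu(\log|w|,0)=1$. The function $\psi-2\log|F|$ extends to a
subharmonic function $\psi_1$ on the open set $\{z:q_z\ge0\}$. Let
$\Omega_t:=\{\psi_1<-t\}$, so that $D_t=\Omega_t\setminus\{F=0\}$. We write
$G_W<0$ for the Green function of a surface $W$.

\begin{Theorem}\label{t:surface}
Let $c$ be any gain and $T\in[-\infty,+\infty)$. Then $G$ is linear if and only
if there exist a nonempty union $U$ of components of $\Omega_T$, a meromorphic
function $g$ on $U$ and a locally constant function
$c_0:U\to\mathbb C\setminus\{0\}$ such that the following statements hold, with
$S:=\{z\in U:q_z>0\}$:

$(1)$ $\varphi+\psi=2\log|gF|$ on $U$;

$(2)$ $S\subset Z_0$, $S$ has no accumulation point in $\Omega$,
$\sum_{z\in S}|c_0(z)|^2q_z<+\infty$, and
\[
\psi_1+t=2\sum_{z\in S\cap W}q_zG_W(\cdot,z)
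\]
on every component $W$ of $U\cap\Omega_t$, for every $t>T$;

$(3)$ $J_z\cap H_z=I_z$ for $z\in S$, and the form $\tF$ that equals
$c_0g\,\partial\psi_1$ on $U$ and $0$ elsewhere lies in $\overline{\cA_t}$ for
all $t>T$;

$(4)$ for every $W$ as in $(2)$ and every holomorphic $(1,0)$ form $\alpha$ on
$W$ with $\int_W|\alpha|^2\rho(-\psi_1)<+\infty$, we have
$\int_W\rho(-\psi_1)\,\alpha\wedge\db\psi_1=0$.

In this case $G(t)=\|\tF\|_t^2$ for $t>T$, and
$k=2\pi\sum_{z\in S}|c_0(z)|^2q_z$.
\end{Theorem}

Statement $(4)$ excludes residues at the ideal boundary. It is often automatic.

\begin{Corollary}\label{c:surface}
Assume that $\Omega_T$ is connected and $J_z\subset H_z$ for $z\in Z_0$, so
that $U=\Omega_T$ and $c_0$ is constant. Then $(3)$ can be replaced by

$(3')$ $J_z=I_z$ and $\lim_{z'\to z}\frac{f}{g\,\partial\psi_1}(z')=c_0$ for
every $z\in S$.

\noindent Statement $(4)$ can be omitted if $\{z\in Z_0:q_z>0\}$ is finite. It
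can also be omitted if $T>-\infty$ and $\Omega_T$ is simply connected.
\end{Corollary}

The finite case is \cite[Theorem 1.9]{GMY3} without two of its hypotheses. One
is the lower bound on the weight. The other requires, at each $z\in Z_0$ with
$q_z\ge0$, that $\varphi+a\psi$ be subharmonic near $z$ for some $a\in[0,1)$ or
that $\psi-\nu(\psi,z)\log|w|$ be finite at $z$, where $w$ is a coordinate
centered at $z$.

For infinitely many poles, \cite{GY3} and \cite[Proposition 4.2]{GMY3} give
necessary conditions, which correspond to $(1)$, $(2)$ and $(3')$. By Corollary
\ref{c:surface} these are sufficient when $T$ is finite and $\Omega_T$ is a
disc. In general they are not.

\begin{Example}\label{ex}
Let $\Omega=\Delta\setminus\{0\}$ be the punctured unit disc, $F=1$, $T=0$ and
$c=1$. Let $Z_0=\{z_j\}_{j\ge1}$ with $z_j=\exp(-4^j)$, and let
$g\in\mathcal O(\Omega)$ have simple zeros at these points and no other zeros.
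Put
\[
\psi=2\sum_{j\ge1}2^{-j}G_\Delta(\cdot,z_j),\quad \varphi=2\log|g|-\psi,\quad
f=g\,\partial\psi,\quad J_{z_j}=I_{z_j}.
\]
Then $\varphi$ is subharmonic and $(1)$, $(2)$, $(3')$ hold, but $G$ is not
linear.
\end{Example}

\section{Preparations}

\subsection{Holomorphic functions on sublevel sets}

We show that a holomorphic function is controlled by its values where a given
plurisubharmonic function is not too negative. The starting point is a
classical minimum modulus estimate.

\begin{Lemma}\label{l:circle}
There is an absolute constant $C_0\ge1$ with the following property. Let
$\phi\le0$ be subharmonic on $\{|\zeta|<4\}$, with $\phi(0)\ge-A$ and $A>0$.
Then $\phi\ge-C_0A$ on $\{|\zeta|=r\}$ for all $r$ in a subset of $(1,2)$ of
measure at least $\frac12$.
\end{Lemma}

\begin{proof}
Rescale to the unit disc and write $\phi=H+\int G_\Delta(\cdot,\xi)d\mu(\xi)$,
with $H\le0$ harmonic and $\mu\ge0$. Harnack's inequality and
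$G_\Delta(\zeta,\xi)\ge G_\Delta(|\zeta|,|\xi|)$ give, for
$|\zeta|=r\le\frac12$,
\[
\phi(\zeta)\ge m(r):=3H(0)+\int G_\Delta(r,|\xi|)d\mu(\xi).
\]
We have $\int_{1/4}^{1/2}|G_\Delta(r,s)|dr\le C|G_\Delta(0,s)|$ for $0<s<1$.
Indeed, for $s\le\frac34$ the left side is bounded, and for $s>\frac34$
Harnack's inequality applies. Hence $\int_{1/4}^{1/2}|m|\,dr\le C'|\phi(0)|$,
and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{l:ball}
Let $\phi\le0$ be plurisubharmonic on $B(a,6r)\subset\mathbb C^n$, with
$\phi(a)\ge-A$ and $A>0$. Then every $u\in\mathcal O(B(a,4r))$ satisfies
\[
\sup_{B(a,r)}|u|^2\le C_nr^{-2n}\int_{B(a,4r)\cap\{\phi\ge-C_0^2A\}}|u|^2 .
\]
\end{Lemma}

\begin{proof}
Take $r=1$ and put $E=\{\phi\ge-C_0^2A\}$. Let $b\in B(a,2)$ satisfy
$\phi(b)\ge-C_0A$. For each unit vector $\xi$, Lemma \ref{l:circle} on the line
$b+\mathbb C\xi$ and the sub-mean value inequality give
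\[
\frac12|u(b)|^2\le\frac1{2\pi}\int_1^2\int_0^{2\pi}
(\mathbb I_E|u|^2)(b+se^{i\theta}\xi)\,d\theta\,ds .
\]
Averaging over $\xi$, we get $|u(b)|^2\le C_n\int_{B(a,4)\cap E}|u|^2$.

Now let $z\in B(a,1)$. By Lemma \ref{l:circle}, a complex line through $a$ and
$z$ contains a circle with center $a$ and radius in $(1,2)$ that consists of
such points $b$. The maximum principle gives the bound at $z$.
\end{proof}

In the next lemma $K$ may meet the boundary of $D_t$. This is what the $L^2$
method requires.

\begin{Lemma}\label{l:key}
Let $t\ge T$ be real and let $K\subset\{F\ne0\}$ be compact. There is a
constant $C$ such that $\int_{K\cap D_t}|u|^2\le C\|u\|_t^2$ for all
$u\in\cH_t$. In particular, for every $t\ge T$, $\cH_t$ is a Hilbert space
whose bounded subsets are normal families.
\end{Lemma}

\begin{proof}
Put $\phi=\psi-2\log|F|$ on $\{F\ne0\}$, so that $D_t=\{\phi<-t\}$. The
function $\Phi$ is locally bounded above, and $\rho(-\Psi)\ge\rho(s)$ on
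$\{-s\le\phi<-t\}$. It is therefore enough to find, for each $x\in K$,
coordinate balls $x\in V\subset V'\Subset\{F\neq0\}$ and constants $s,C$ such
that
\begin{equation}\label{e:local}
\int_{V\cap D_t}|u|^2\le C\int_{V'\cap\{-s\le\phi<-t\}}|u|^2
\qquad\text{for }u\in\mathcal O(V'\cap D_t).
\end{equation}
If $x\in D_t$, this follows from Lemma \ref{l:ball}, applied to $\phi+t$ at a
point $a$ near $x$ with $\phi(a)>-\infty$.

Let $x\notin D_t$. Take $x=0$, $V'=B(0,1)$, $V=B(0,\frac14)$, and choose $L>-t$
with $\phi\le L$ on $V'$. Let $d(z)$ be the distance from $z$ to
$V'\setminus D_t$. Fix $z\in V\cap D_t$, write $d=d(z)\le|z|$, and choose
$y\notin D_t$ with $|y-z|=d$.

Since $\phi(y)\ge-t$, the mean value of $L-\phi\ge0$ over $B(y,2d)\subset V'$
is at most $L+t$. So some $a\in B(z,d/20)$ satisfies
$L-\phi(a)\le A:=40^{2n}(L+t)$. Apply Lemma \ref{l:ball} to $\phi-L$ with
$r=d/20$. With $s:=C_0^2A-L$, which does not depend on $z$, we obtain
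\[
|u(z)|^2\le C\,d(z)^{-2n}\int_{B(z,d(z)/4)\cap\{-s\le\phi<-t\}}|u|^2 .
\]
If $z'\in B(z,d(z)/4)$, then $\frac34d(z)\le d(z')\le\frac54d(z)$ and
$z\in B(z',d(z')/3)$. Integration in $z$ and Fubini's theorem now give
\eqref{e:local}.
\end{proof}

\subsection{$L^2$ method}

Given $t_0\in\mathbb R$ and $B>0$, put
\[
b_B(x):=\frac1B\int_{-\infty}^x\mathbb I_{(-t_0-B,-t_0)}(s)ds,\qquad
v_B(x):=-t_0+\int_{-t_0}^xb_B(s)ds .
\]
Then $v_B(x)\ge\max\{x,-t_0-B\}$. We use the following estimate from
\cite{GMY2}. It is the case $F\equiv1$ of \cite[Lemma 2.1]{GMY3}, restricted to
a sublevel set, and it involves no lower bound on the weight.

\begin{Lemma}[\cite{GMY2}]\label{l:GMY}
Let $\phi$ and $\Phi$ be plurisubharmonic on a weakly pseudoconvex K\"ahler
manifold $N$. Let $t_1<t_0$ be real, $B>0$, $\delta$ a positive integer, and
$\rho$ a positive decreasing function on $[t_1,+\infty)$. Let $u$ be a
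holomorphic $(n,0)$ form on $\{\phi<-t_0\}$ that is square integrable on
$K\cap\{\phi<-t_0\}$ for every compact $K\subset N$, and suppose that
$m_B:=\frac1B\int_{\{t_0<-\phi<t_0+B\}}|u|^2e^{-\Phi}$ is finite. Then there is
a holomorphic $(n,0)$ form $\tilde u$ on $\{\phi<-t_1\}$ with
\[
\int_{\{\phi<-t_1\}}|\tilde u-(1-b_B(\phi))u|^2e^{-\Phi}\rho(-v_B(\phi))
\le\Big(\frac{\rho(t_1)}\delta+\int_{t_1}^{t_0+B}\rho\Big)m_B .
\]
\end{Lemma}

We return to the setting of Section \ref{s:main}. Write $u\sim u'$ if
$\int_{D_s}|u-u'|^2e^{-\Phi}<+\infty$ for some $s$. This implies
$(u-u')_z\in I_z$ for every $z$.

\begin{Lemma}\label{l:ext}
Let $T<t_1<t_0$, $B>0$ and $u\in\cH_{t_0}$. There is $\tilde u\in\cH_{t_1}$ with
$\tilde u\sim u$ such that $e_B:=\tilde u-(1-b_B(\Psi))u$ satisfies
\begin{equation}\label{e:ext}
\begin{split}
\|e_B\|_{t_1}^2\le Q_B&:=\int_{D_{t_1}}|e_B|^2e^{-\Phi}\rho(-v_B(\Psi))\\
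&\le\Big(B+\int_{t_1}^{t_0+B}\rho\Big)
\frac{\|u\|_{t_0}^2-\|u\|_{t_0+B}^2}{B\rho(t_0+B)} .
\end{split}
\end{equation}
In particular, for $B=1$ we have $\|\tilde u\|_{t_1}\le C\|u\|_{t_0}$ with $C$
independent of $u$.
\end{Lemma}

\begin{proof}
The K\"ahler manifold $N=M\setminus(X\cup Z\cup\{F=0\})$ is weakly
pseudoconvex: add $|F|^{-2}$ to an exhaustion of $M\setminus(X\cup Z)$. By
Lemma \ref{l:key}, we may apply Lemma \ref{l:GMY} on $N$ with
$\phi=\psi-2\log|F|$ and $\delta\ge\rho(t_1)/B$. Since
\[
\rho(-v_B(\Psi))\ge\max\{\rho(-\Psi),\rho(t_0+B)\},
\]
we get \eqref{e:ext} and $\int_{D_{t_1}}|e_B|^2e^{-\Phi}<+\infty$. Thus $e_B$ is
locally square integrable in $D_{t_1}$. So is $(1-b_B(\Psi))u$, again by Lemma
\ref{l:key}. Hence $\tilde u$ extends across $X\cup Z$. Finally
$e_B=\tilde u-u$ on $D_{t_0+B}$, so $\tilde u\sim u$.
\end{proof}

\subsection{Properties of $G(t)$}

In this subsection $G\not\equiv+\infty$. Restriction shows that $G$ is
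decreasing, and Lemma \ref{l:ext} shows that $\cA_t\neq\emptyset$ for all
$t>T$. Let $u_t$ be the element of least norm in the closed affine space
$\overline{\cA_t}$. Then $G(t)=\|u_t\|_t^2$, and $u_t$ is the only element of
$\overline{\cA_t}$ orthogonal to $\cN_t$. For $t<s$, restriction maps
$\overline{\cA_t}$ into $\overline{\cA_s}$. There is a converse.

\begin{Lemma}\label{l:sat}
Let $T<t_1<t_0$, $u\in\overline{\cA_{t_0}}$ and $u'\in\cH_{t_1}$. If
$u'\sim u$, then $u'\in\overline{\cA_{t_1}}$.
\end{Lemma}

\begin{proof}
Choose $y_j\to0$ in $\cH_{t_0}$ with $u+y_j\in\cA_{t_0}$. Lemma \ref{l:ext}
gives $\tilde y_j\to0$ in $\cH_{t_1}$ with $\tilde y_j\sim y_j$. Then
$u'+\tilde y_j\sim u+y_j$, so $u'+\tilde y_j\in\cA_{t_1}$.
\end{proof}

\begin{Lemma}\label{l:right}
$G$ is right continuous at every $t>T$. It is right continuous at $T$ under
either of the two extra assumptions in Theorem \ref{t:concave}.
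\end{Lemma}

\begin{proof}
Let $t_j\downarrow t$. We must show $G(t)\le L:=\lim G(t_j)$, and we may assume
that $L$ is finite. By Lemma \ref{l:key}, a subsequence of $u_{t_j}$ converges
locally uniformly on $D_t$, and weakly in each $\cH_s$ with $s>t$, to a form
$u$. Then $\|u\|_t^2\le L$ and $u\in\overline{\cA_s}$ for all $s>t$. If $t>T$,
Lemma \ref{l:sat} gives $u\in\overline{\cA_t}$, as required.

Let $t=T$. If some $\cA_s$ is closed, then $u\in\cA_s$, and hence $u\in\cA_T$.
If $\rho$ is integrable near $T$, the bound in \eqref{e:ext} is uniform in
$t_1$. By Lemma \ref{l:key} and Fatou's lemma, Lemma \ref{l:ext} then holds for
$t_1=T$ as well, and so does Lemma \ref{l:sat}. Thus $u\in\overline{\cA_T}$.
\end{proof}

\begin{Lemma}\label{l:deriv}
For $T<t_1<t_0$ we have
\[
\frac{G(t_1)-G(t_0)}{h(t_0)-h(t_1)}\le
\liminf_{B\to0+}\frac{G(t_0)-G(t_0+B)}{h(t_0+B)-h(t_0)} .
\]
\end{Lemma}

\begin{proof}
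Apply Lemma \ref{l:ext} to $u_{t_0}$ and call the resulting form $\tilde u_B$.
As $\|u_{t_0}\|_{t_0+B}^2\ge G(t_0+B)$, we have
\begin{equation}\label{e:up}
\|e_B\|_{t_1}^2\le Q_B\le\Big(B+\int_{t_1}^{t_0+B}\rho\Big)
\frac{G(t_0)-G(t_0+B)}{B\rho(t_0+B)} .
\end{equation}
By Lemma \ref{l:sat}, $\tilde u_B\in\overline{\cA_{t_1}}$. The form
$\tilde u_B-u_{t_0}\in\cN_{t_0}$ is orthogonal to $u_{t_0}$, and
$\|b_B(\Psi)u_{t_0}\|_{t_0}\to0$ as $B\to0$. Hence
\begin{equation}\label{e:down}
\begin{split}
G(t_1)-G(t_0)&\le\|\tilde u_B\|_{t_1}^2-G(t_0)\\
&=\|\tilde u_B-\mathbb I_{D_{t_0}}u_{t_0}\|_{t_1}^2
\le\big(\|e_B\|_{t_1}+o(1)\big)^2 .
\end{split}
\end{equation}
It remains to note that $B\rho(t_0+B)/(h(t_0+B)-h(t_0))\to1$.
\end{proof}

\subsection{Some required results on Stein manifolds}\label{s:req}

We use three standard facts about plurisubharmonic functions.
\begin{itemize}
\item On a Stein manifold, each of them is a decreasing limit of smooth
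plurisubharmonic functions \cite{FN}.
\item Along such a sequence, the gradients converge in $L^p_{loc}$ for every
$p<2$ \cite[Theorem 4.1.8]{H2}.
\item A locally uniformly bounded family of them is bounded in $W^{1,2}_{loc}$.
\end{itemize}

The next lemma restates two classical $L^2$ estimates.

\begin{Lemma}\label{l:BK}
Let $N$ be a Stein manifold with a K\"ahler form $\omega=i\partial\db\eta$ such
that $|\partial\eta|_\omega\le L$. Let $N'\Subset N$ be smoothly bounded and
strictly pseudoconvex. Let $\phi$ be smooth near $\overline{N'}$, with
$i\partial\db\phi\ge i\xi\wedge\bar\xi$ for a continuous $(1,0)$ form $\xi$.
Take all norms and inner products over $N'$ with weight $e^{-\phi}$.

If an $L^2$ form $u$ of type $(n,0)$ is orthogonal to the holomorphic ones,
then there is an $(n-1,0)$ form $\gamma$ such that
\[
u=\partial\phi\wedge\gamma-\partial\gamma,\qquad\|\gamma\|\le C_L\|u\|,\qquad
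\|\db\gamma\|^2+\|\xi\wedge\gamma\|^2\le\|u\|^2,
\]
where $C_L$ depends only on $L$. Moreover
$(\theta y,u)=(y,\partial\theta\wedge\gamma)$ for every smooth real function
$\theta$ and every holomorphic $(n,0)$ form $y$ defined near $\overline{N'}$.
\end{Lemma}

\begin{proof}
By the Donnelly--Fefferman estimate (\cite{DF}; see \cite{BC,MV} for the
weighted form), every $\db$-closed $L^2$ form $\beta$ of type $(n,1)$ equals
$\db y$ for some $y$ with $\|y\|\le C_L\|\beta\|$. By duality $u=\db^*\beta$,
where $\db\beta=0$ and $\|\beta\|\le C_L\|u\|$. The Morrey--Kohn--H\"ormander
inequality \cite{H1,MV} gives
\[
\|\overline\nabla\beta\|^2+([i\partial\db\phi,\Lambda_\omega]\beta,\beta)
\le\|\db^*\beta\|^2 .
\]
Define $\gamma$ by
$\langle\bar\zeta\wedge y,\beta\rangle_\omega dV_\omega
=\langle y,\zeta\wedge\gamma\rangle$ for all $(1,0)$ covectors $\zeta$ and
$(n,0)$ covectors $y$. At the center of normal coordinates, if
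$\beta=\sum\beta_l\,d\bar z_l\wedge dz$, then
$\gamma=\sum\beta_l\,\partial_{z_l}\lrcorner\,dz$. Thus $|\gamma|=|\beta|$,
$|\db\gamma|=|\overline\nabla\beta|$ and
$\db^*\beta=\partial\phi\wedge\gamma-\partial\gamma$. The curvature integrand
is $\sum\phi_{l\bar m}\beta_l\bar\beta_m\ge|\sum\xi_l\beta_l|^2$. The last
assertion is the identity $(\theta y,\db^*\beta)=(\db\theta\wedge y,\beta)$.
\end{proof}

\subsection{Some required results on open Riemann surfaces}

\begin{Lemma}\label{l:green}
Let $R$ be a connected Riemann surface with a Green function, and let
$S\subset R$ be closed and discrete. Let $q_z>0$ for $z\in S$, with
$P:=\sum q_z<+\infty$, and put $v=2\sum q_zG_R(\cdot,z)$. Then for every $b>0$:

$(i)$ $\int_{\{v>-b\}}|\partial v|^2=2\pi Pb$;

$(ii)$ $\int_{\{v>-b\}}\alpha\wedge\db v=0$ for every square integrable
holomorphic $(1,0)$ form $\alpha$ on $R$;

$(iii)$ $v+b=2\sum_{z\in S\cap W}q_zG_W(\cdot,z)$ on each component $W$ of
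$\{v<-b\}$.
\end{Lemma}

\begin{proof}
Exhaust $R$ by smoothly bounded domains $R_m\Subset R$ whose boundaries miss
$S$. Let $v_m=2\sum_{z\in S\cap R_m}q_zG_{R_m}(\cdot,z)$, extended by $0$, so
that $v_m\downarrow v$. Put $\chi_m=\max\{v_m,-b\}$ and $\chi=\max\{v,-b\}$.
Each $\chi_m$ is Lipschitz with compact support, and Green's formula gives
$\int|\partial\chi_m|^2=2\pi b\sum_{S\cap R_m}q_z$. Hence
$\partial\chi_m\to\partial\chi$ weakly in $L^2$. This proves ``$\le$'' in
$(i)$. It also proves $(ii)$, because $\int\alpha\wedge\db\chi_m=0$.

For a finite set $E\subset S$, let $v_E$ and $P_E$ be the partial sums over
$E$. By the inequality just proved, $\partial v_E$ is square integrable outside
any neighborhood of $E$. For large $m$ we have $\chi_m=-b$ on a fixed
neighborhood of $E$, and $\int i\partial\chi_m\wedge\db v_E=2\pi bP_E$.
Therefore $\int i\partial\chi\wedge\db v_E=2\pi bP_E$. Since
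$\{v>-b\}\subset\{v-v_E>-b\}$, we also have
\[
\int_{\{v>-b\}}|\partial(v-v_E)|^2\le2\pi b(P-P_E).
\]
Letting $E$ increase to $S$ proves $(i)$.

In $(iii)$, ``$\le$'' follows from the Riesz decomposition of $v+b<0$. The
maximum principle gives $v_m+b\ge2\sum_{S\cap W}q_zG_W(\cdot,z)$ on
$W\cap\{v_m<-b\}$, and we let $m\to\infty$.
\end{proof}

The following form of the continuity principle will show that boundary points
impose no condition in the linear case.

\begin{Lemma}\label{l:bdry}
Let $t>T$, let $W$ be a union of components of $\Omega_t$, and let $S$ be a
closed discrete subset of $\Omega$ such that $\psi_1$ is harmonic on
$W\setminus S$. Then each $z\in\Omega\setminus S$ has a neighborhood $V$ such
that $\psi_1$ is bounded below on $W\cap V$. In particular, a holomorphic form
on $D_t$ that vanishes outside $W$ has zero germ in $J(\Psi)_z$.
\end{Lemma}

\begin{proof}
We may assume that $z\in\partial W$. Take a small coordinate disc centered at
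$z=0$ that misses $S$ and contains no other zero of $F$. Near $0$,
\[
\psi_1(x)=\int\log|x-\xi|\,d\mu(\xi)-m\log|x|+O(1),\qquad m:=\max\{-2q_z,0\}.
\]
Here $\mu\ge0$ is a finite measure on the disc with $\mu(W)=0$, and
$\mu(\{0\})=0$ if $m>0$.

Let $x\in W$ be close to $0$, and let $d\le|x|$ be its distance to
$\partial W$. We choose a point $y$ with $\psi_1(y)\ge-t$ as follows. If $m=0$
or $d<|x|/2$, let $y$ be a nearest point of $\partial W$; it does not belong to
$\Omega_t$. Otherwise take such a point on the circle $|y|=|x|$. This is
possible because, for $m>0$, the circular means of $\psi_1$ tend to $+\infty$
at $0$.

In both cases $|x-y|\le4d$, so $|y-\xi|\le5|x-\xi|$ for $\xi\notin W$. Also
$|y|\ge|x|/2$ if $m>0$. Hence $\psi_1(x)\ge\psi_1(y)-C\ge-t-C$, with $C$
independent of $x$.
\end{proof}

\section{Proofs of Theorem \ref{t:concave} and Corollary \ref{c:common}}

\begin{proof}[Proof of Theorem \ref{t:concave}]
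We have seen that $G$ is finite on $(T,+\infty)$. Dominated convergence gives
$G(t)\to0$ as $t\to+\infty$, and Lemma \ref{l:right} gives the limit at $T$.

The function $G\circ h^{-1}$ is decreasing and right continuous, hence lower
semicontinuous. Fix an interval $[r_1,r_2]$ in its domain, and let $\ell$ be
the difference between $G\circ h^{-1}$ and its chord over this interval. If
$\ell$ took a negative value, it would attain a negative minimum at an interior
point $r_0$. Then
\[
\frac{\ell(r_0)-\ell(r_1)}{r_0-r_1}<0\le
\limsup_{r\to r_0+}\frac{\ell(r)-\ell(r_0)}{r-r_0},
\]
which contradicts Lemma \ref{l:deriv}. So $G\circ h^{-1}$ is concave.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:common}]
Fix $T<t_1<t_0$. We show that $u_{t_1}=u_{t_0}$ on $D_{t_0}$.

By linearity, the right side of \eqref{e:up} tends to $G(t_1)-G(t_0)$ as
$B\to0$. Comparing with \eqref{e:down}, we find that
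$\|\tilde u_B\|_{t_1}^2\to G(t_1)$ and $Q_B-\|e_B\|_{t_1}^2\to0$. The first
limit implies $\tilde u_B\to u_{t_1}$ in $\cH_{t_1}$. Choose $s>t_0+1$ with
$\rho(s)<\rho(t_0+1)$. For $B\le1$,
\[
\big(\rho(t_0+1)-\rho(s)\big)\int_{D_s}|\tilde u_B-u_{t_0}|^2e^{-\Phi}
\le Q_B-\|e_B\|_{t_1}^2 .
\]
Hence $u_{t_1}=u_{t_0}$ on $D_s$.

Let $E_t$ be the union of the components of $D_t$ on which $\Psi$ is unbounded
below. By what we have just shown and the identity theorem, $u_t=u_{t_1}$ on
$E_t$ for every $t\ge t_1$. On any other component $W$ of $D_t$ we have
$u_t=0$, because $\mathbb I_Wu_t\in\cN_t$. So $G(t)=\sigma(E_t)$ for
$t\ge t_1$, where $\sigma$ is the measure $|u_{t_1}|^2e^{-\Phi}\rho(-\Psi)$.

Suppose that $\sigma(W)>0$ for a component $W$ of $D_{t_0}$ outside $E_{t_0}$.
Then $W\subset E_{t_1}$. The sets $E_t$ decrease, and for $t\le t_0$ each of
them either contains $W$ or misses it. Hence there are arbitrarily close
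$t<t'$ in $[t_1,t_0]$ with $G(t)-G(t')\ge\sigma(W)$. This contradicts the
continuity of $G$. Therefore $u_{t_1}=u_{t_0}$ on all of $D_{t_0}$.

The forms $u_t$ thus glue to a form $\tF$ on $D_T$. We have
$\|\tF\|_s^2=k\hat h(s)$ for $s>T$, and $(u,\tF)_s=0$ for $s\ge t$ and
$u\in\cN_t$. These identities determine the images under $-\Psi$ of the
measures $|\tF|^2e^{-\Phi}\rho(-\Psi)$ and
$\langle u,\tF\rangle e^{-\Phi}\rho(-\Psi)$: they are $k\rho(s)ds$ and $0$.
This gives \eqref{e:push} and \eqref{e:orth}.
\end{proof}

\section{Proofs of Theorem \ref{t:stein}, Remark \ref{r:stein} and
Corollary \ref{c:bal}}

We first prove a necessary condition, in a form that also applies to Riemann
surfaces.

\begin{Proposition}\label{p:nec}
Assume that $G$ is linear, and let $\tF$ be as in Corollary \ref{c:common}. Let
$t\ge T$ be real, and let $N$ be a union of components of $D_t$ such that
$\tF=0$ on $D_t\setminus N$. Suppose that $N$ is Stein and has a K\"ahler form
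$\omega=i\partial\db\eta$ with $|\partial\eta|_\omega$ bounded. Then there is a
holomorphic $(n-1,0)$ form $\gamma$ on $N$ with
\[
\partial\Psi\wedge\gamma=\tF,\qquad\partial\gamma=\partial\Phi\wedge\gamma,
\qquad\int_N|\gamma|_\omega^2e^{-\Phi}(1-e^{\Psi+t})^2dV_\omega<+\infty .
\]
\end{Proposition}

\begin{proof}
After a translation we may take $t=0$. Put $\kappa(x)=-2\log(1-e^x)$ for $x<0$.
This function is convex and increasing, and
\[
(\kappa')^2e^{-\kappa}=4e^{2x},\qquad\kappa''e^{-\kappa}=2e^x,\qquad
(\kappa')^2\le2\kappa'' .
\]
Let $\phi=\Phi+\kappa(\Psi)$. By \eqref{e:push},
\begin{equation}\label{e:2k}
\int_N|\kappa'(\Psi)\tF|^2e^{-\phi}=2k=\int_N\kappa''(\Psi)|\tF|^2e^{-\phi}.
\end{equation}
Let $y$ be a holomorphic $(n,0)$ form in $L^2(N,e^{-\phi})$, extended by zero
to $D_0$. For each $s>0$ it lies in $L^2(D_s,e^{-\Phi})$, and hence in $\cN_s$.
Letting $s\to0$ in \eqref{e:orth}, we get
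\begin{equation}\label{e:perp}
\int_N\langle y,\kappa'(\Psi)\tF\rangle e^{-\phi}=0 .
\end{equation}

\emph{Step 1. Approximation.}
Exhaust $N$ by smoothly bounded strictly pseudoconvex open sets $N_j\Subset N$.
Choose smooth plurisubharmonic functions $\Phi_j\downarrow\Phi$ and
$\Psi_j\downarrow\Psi$. For fixed $j$, the function $e^{-\Phi_j}$ is bounded on
$N_j$ and is at most $e^{-\Phi}$. By dominated convergence and \eqref{e:2k}, we
can pass to a subsequence of $(\Psi_j)$ alone so that $\Psi_j<0$ on
$\overline{N_j}$ and
\[
A_j:=\int_{N_j}2e^{\Psi_j}|\tF|^2e^{-\Phi_j}\le2k+\frac1j .
\]
Put $\phi_j=\Phi_j+\kappa(\Psi_j)$. For the rest of this proof, norms of forms
with index $j$ are taken over $N_j$ with weight $e^{-\phi_j}$. These weights
increase with $j$, so they are locally bounded below uniformly in $j$.

Write $y_j=\kappa'(\Psi_j)\tF+f_j$, with $f_j$ holomorphic, for the projection
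of $\kappa'(\Psi_j)\tF$ onto the orthogonal complement of the holomorphic
forms. Apply Lemma \ref{l:BK} to $y_j$ with
$\xi=\kappa''(\Psi_j)^{1/2}\partial\Psi_j$. We obtain a form $\gamma_j$, and we
put $P_j=\partial\Psi_j\wedge\gamma_j$. The lemma gives
\begin{equation}\label{e:eqj}
\partial\gamma_j-\partial\Phi_j\wedge\gamma_j=\kappa'(\Psi_j)(P_j-\tF)-f_j,
\qquad\|\gamma_j\|\le C\|y_j\|,
\end{equation}
and
\[
\|\db\gamma_j\|^2+\int_{N_j}\kappa''(\Psi_j)|P_j|^2e^{-\phi_j}\le\|y_j\|^2
=\int_{N_j}\kappa''(\Psi_j)\langle\tF,P_j\rangle e^{-\phi_j}.
\]
Completing the square, we find
\begin{equation}\label{e:square}
\|\db\gamma_j\|^2+\int_{N_j}\kappa''(\Psi_j)|P_j-\tF|^2e^{-\phi_j}
\le A_j-\|y_j\|^2 .
\end{equation}

\emph{Step 2. The right side of \eqref{e:square} tends to zero.}
By \eqref{e:square}, $\|y_j\|^2\le2k+1/j$. So the $f_j$ are locally bounded in
$L^2$. We pass to a subsequence along which they converge locally uniformly to
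a holomorphic form $f_\infty$. Fatou's lemma shows that
$f_\infty\in L^2(N,e^{-\phi})$. Together with \eqref{e:2k} and \eqref{e:perp},
it gives
\[
2k+\int_N|f_\infty|^2e^{-\phi}=\int_N|\kappa'(\Psi)\tF+f_\infty|^2e^{-\phi}
\le\liminf\|y_j\|^2\le2k .
\]
Thus $f_\infty=0$ and $\|y_j\|^2\to2k$.

It follows from \eqref{e:square} that $\db\gamma_j\to0$ and
$\kappa'(\Psi_j)(P_j-\tF)\to0$ in $L^2_{loc}$. Since $\kappa'(\Psi)>0$ almost
everywhere, $P_j\to\tF$ almost everywhere along a subsequence.

\emph{Step 3. Passage to the limit.}
Both $\gamma_j$ and $\db\gamma_j$ are bounded in $L^2_{loc}$. Hence $\gamma_j$
is bounded in $W^{1,2}_{loc}$. By the Rellich--Kondrachov theorem, a
subsequence converges almost everywhere, and in $L^q_{loc}$ for some $q>2$, to
a form $\gamma$. This form is holomorphic, and Fatou's lemma gives
$\int_N|\gamma|_\omega^2e^{-\phi}dV_\omega\le2kC^2$.

The exponent conjugate to $q$ is less than $2$. By the convergence of gradients
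recalled in Section \ref{s:req}, we get $P_j\to\partial\Psi\wedge\gamma$ and
$\partial\Phi_j\wedge\gamma_j\to\partial\Phi\wedge\gamma$ in $L^1_{loc}$. Thus
$\partial\Psi\wedge\gamma=\tF$, and \eqref{e:eqj} yields
$\partial\gamma=\partial\Phi\wedge\gamma$.
\end{proof}

The converse rests on a residue theorem.

\begin{Proposition}\label{p:res}
In the setting of Theorem \ref{t:stein}, assume that $\omega$ is complete and
that $\gamma$ satisfies $(1)$ and $(2)$. Let $t>T$ and $u\in\cH_t$. Then the
image of the measure $\langle u,\tF\rangle e^{-\Phi}$ under $-\Psi$ is a
constant multiple $R(u)\,ds$ of Lebesgue measure on $(t,+\infty)$.
\end{Proposition}

\begin{proof}
Let $\chi\in C_c^\infty(D_T)$ be real. Let $\lambda$ be a continuous piecewise
linear function vanishing near $-\infty$. Then $\lambda(\Phi)e^{-\Phi}$ is
locally bounded and lies in $W^{1,2}_{loc}$, and $(1)$ gives
\begin{equation}\label{e:lam}
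\partial\big(\lambda(\Phi)e^{-\Phi}\gamma\big)
=\lambda'(\Phi)e^{-\Phi}\partial\gamma .
\end{equation}
The corners of $\lambda$ do not matter, because $\partial\Phi$, and with it
$\partial\gamma$, vanishes almost everywhere on each level set of $\Phi$. By
Stokes' theorem,
\begin{equation}\label{e:stokes}
\int\langle y,\partial(\tau\gamma)\rangle=0
\end{equation}
whenever $\tau\in W^{1,2}$ has compact support and the $(n,0)$ form $y$ is
holomorphic near that support.

\emph{Step 1. A growth estimate.}
For $m\ge1$ put
\[
Y(m)=\int_{\{\Phi>-m\}}\chi^2|\partial\gamma|^2e^{-\Phi}<+\infty .
\]
Take $y=\partial\gamma$ and $\tau=\chi^2(\Phi+m)_+e^{-\Phi}$ in
\eqref{e:stokes}. Since $|\gamma|_\omega^2e^{-\Phi}$ is locally integrable,
\[
Y(m)=-2\int\chi\,(\Phi+m)_+\langle\partial\gamma,\partial\chi\wedge\gamma\rangle
e^{-\Phi}\le C_\chi\,m\,Y(m)^{1/2}.
\]
Hence $Y(m)\le C_\chi^2m^2$.

\emph{Step 2. Integration by parts.}
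Let $\theta\in C_c^\infty((t,+\infty))$ be real, and put
\[
\lambda_m(x)=\min\{1,(2+x/m)_+\},\qquad
\tau=\chi\,\theta(-\Psi)\lambda_m(\Phi)e^{-\Phi}.
\]
The support of $\tau$ may meet $\partial D_t$, but \eqref{e:stokes} still holds
with $y=u$. To see this, take smooth plurisubharmonic functions
$\Psi_j\downarrow\Psi$ and define $\tau_j$ with $\Psi_j$ in place of $\Psi$.
Each $\tau_j$ has compact support in $D_t$, so \eqref{e:stokes} holds for it.
Now $\theta(-\Psi_j)$ is a fixed Lipschitz function of $\max\{\Psi_j,-L\}$ for
a large constant $L$. Hence the $\tau_j$ are bounded in $W^{1,2}$, and they
converge weakly to $\tau$. By Lemma \ref{l:key}, $\mathbb I_{D_t}u$ is square
integrable on the support of $\chi$. So we can pass to the limit.

By \eqref{e:lam} and $(2)$, the resulting identity is
\begin{align*}
\int\chi\lambda_m(\Phi)\theta'(-\Psi)\langle u,\tF\rangle e^{-\Phi}
={}&\int\lambda_m(\Phi)\theta(-\Psi)\langle u,\partial\chi\wedge\gamma\rangle
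e^{-\Phi}\\
&+\int\chi\lambda_m'(\Phi)\theta(-\Psi)\langle u,\partial\gamma\rangle e^{-\Phi}.
\end{align*}
On the set $\{-\Psi\in\operatorname{supp}\theta\}$, the forms $u$, $\tF$ and
$\gamma$ are square integrable against $e^{-\Phi}$. The last integral is
bounded in absolute value by
\[
\frac{Y(2m)^{1/2}}m
\Big(\int_{\{\Phi\le-m\}}|\theta(-\Psi)u|^2e^{-\Phi}\Big)^{1/2},
\]
which tends to $0$ as $m\to\infty$ by Step 1. Dominated convergence in the
other two integrals gives
\[
\Big|\int\chi\,\theta'(-\Psi)\langle u,\tF\rangle e^{-\Phi}\Big|
\le C\sup|\partial\chi|_\omega,
\]
with $C$ independent of $\chi$. As $\omega$ is complete, we can let $\chi\to1$
with $0\le\chi\le1$ and $\sup|\partial\chi|_\omega\to0$. Thus the image measure
has derivative zero in the sense of distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stein}]
If $G$ is linear, Proposition \ref{p:nec} with $N=D_T$ gives $(1)$ and $(2)$,
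and \eqref{e:orth} gives $(3)$.

Conversely, Proposition \ref{p:res} shows that $(u,\tF)_t=R(u)\hat h(t)$ for
$u\in\cH_t$. Statement $(3)$ says that $R(u)=0$ for $u\in\cN_t$. Hence
$\tF\in\overline{\cA_t}$ is orthogonal to $\cN_t$, and
$G(t)=\|\tF\|_t^2=R(\tF)\hat h(t)$. The constant $R(\tF)$ does not depend on
$t$, and it is positive because $\tF\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:stein}\,(c)]
Let $u\in\cN_t$. Cover the compact set $Z_0$ by finitely many open sets $V$
such that $u\in L^2(D_s\cap V,e^{-\Phi})$ for large $s$. These sets also cover
$\overline{D_s}$ for large $s$, so $u\in L^2(D_s,e^{-\Phi})$. By Proposition
\ref{p:res}, $\int_{\{s<-\Psi<s+1\}}|\tF|^2e^{-\Phi}$ does not depend on $s$.
The Cauchy--Schwarz inequality now gives $(3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bal}]
Write $dz=dz_1\wedge\dots\wedge dz_n$, and note that $D_t=e^{-t/2n}M$. Suppose
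that $\varphi=2\log|g|$. Then $g(0)\neq0$, and $u/g$ is holomorphic for
$u\in\cH_t$. Averaging over rotations shows that $g\,dz/g(0)$ is minimal on
each $D_t$. So $G(t)$ is a constant multiple of $e^{-t}$.

Now suppose that $G$ is linear. Theorem \ref{t:stein} gives $\gamma$ and
$\tF=g\,dz$ with $g(0)=1$. Near $0$ we can write $\gamma=V\lrcorner\,\tF$ for a
holomorphic vector field $V$, and $(2)$ reads $V\psi=1$. The Euler field
$E=\sum z_l\partial_{z_l}$ satisfies $E\psi=n$. So the complex flow of $V-E/n$
preserves $\psi$ almost everywhere, and then everywhere by
plurisubharmonicity. For large $t$, the set $D_t$ is relatively compact in the
domain of $V$. The orbits in $D_t$ are therefore bounded entire curves, and
Liouville's theorem gives $V=E/n$. Thus $n\gamma=E\lrcorner\,\tF$ on $M$.

The equation in $(1)$ now becomes $Eg=gE\varphi$. This means that the real
function $\varphi-2\log|g|$ is annihilated by $E$, so it is invariant under
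$z\mapsto rz$ for $0<r<1$. It is plurisubharmonic near $0$, so by the maximum
principle it is constant near $0$, and hence on $M$. We absorb the constant
into $g$.
\end{proof}

\section{Proofs of Theorem \ref{t:surface}, Corollary \ref{c:surface} and
Example \ref{ex}}

We write $U_t=U\cap\Omega_t$. If statement $(1)$ of Theorem \ref{t:surface}
holds, then $|g\alpha|^2e^{-\Phi}=|\alpha|^2$ on $U$. In particular, at a point
$z\in S$, the germ of $g\alpha$ lies in $I_z$ exactly when $\alpha$ is
holomorphic at $z$.

\begin{proof}[Proof of Theorem \ref{t:surface}]
Assume first that $G$ is linear. Let $\tF$ be as in Corollary \ref{c:common},
and let $U$ be the union of the components of $\Omega_T$ on which
$\tF\not\equiv0$. We prove the necessity in three steps, and the sufficiency in
a fourth.

\emph{Step 1. The functions $g$ and $c_0$.}
Let $t>T$ and $N=U\cap D_t$. By \eqref{e:push}, $\Psi$ is not constant on any
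component of $N$. So each component has a Green function. The Green potential
of a smooth compactly supported nonnegative $(1,1)$ form is smooth and bounded.
Summing small multiples of such potentials over a locally finite cover, we get
a smooth negative strictly subharmonic function on $N$. By Remark
\ref{r:stein}\,(a), Proposition \ref{p:nec} applies.

It gives a holomorphic function $\gamma$ on $N$ with $\tF=\gamma\,\partial\Psi$
and $\partial\gamma=\gamma\,\partial\Phi$. The first equation determines
$\gamma$, so the functions obtained for different $t$ glue on $U\cap D_T$. The
second equation says that $\partial(\Phi-2\log|\gamma|)=0$. Hence $\gamma=c_0g$,
where $c_0\neq0$ is locally constant and $\Phi=2\log|g|$. Since
$|gF|^2=e^{\varphi+\psi}$ is locally bounded, $g$ is meromorphic on $U$. This
proves $(1)$ and the second half of $(3)$.

The set $\Sigma=\{F=0\}\cup\{z:\nu(\varphi+\psi,z)\ge2\}$ is closed and
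discrete in $\Omega$, and $\partial\psi_1=\tF/(c_0g)$ is holomorphic on
$U\setminus\Sigma$. It follows that $S\subset\Sigma$ and that $\psi_1$ is
harmonic on $U\setminus S$. Near $z\in S$ we have $\psi_1=2q_z\log|w|$ in a
suitable coordinate $w$.

\emph{Step 2. The modules at the poles.}
Let $z\in S$. For large $s$, the component $W$ of $U_s$ containing $z$ is a
disc in the coordinate $w$. If $u\in\cH_s$ equals $g\alpha$ on $W$ and vanishes
elsewhere, then integration in polar coordinates gives
\begin{equation}\label{e:res}
(u,\tF)_s=2\pi\,\overline{c_0(z)}\,\hat h(s)\operatorname{Res}_z\alpha .
\end{equation}
Such a form $u$ has zero germ at every point other than $z$.

If $z\notin Z_0$, then $\mathbb I_W\tF\in\cN_s$, which is impossible because
$\tF\perp\cN_s$. So $S\subset Z_0$. Suppose that $J_z\cap H_z$ contains a germ
$g\alpha\notin I_z$. Then $\alpha$ has a nonremovable singularity at $z$. After
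multiplication by a nonnegative power of $w$, its residue is not zero. For
large $s$ we have $\mathbb I_Wg\alpha\in\cN_s$, and \eqref{e:res} again
contradicts $\tF\perp\cN_s$. This completes the proof of $(3)$.

Summing \eqref{e:res} with $u=\mathbb I_W\tF$ over finitely many poles, and
using $\|\tF\|_s^2=k\hat h(s)$, we also obtain
\[
k':=2\pi\sum_{z\in S}|c_0(z)|^2q_z\le k .
\]

\emph{Step 3. Statements $(2)$ and $(4)$.}
As in \cite{GY3}, we compare $\psi_1$ with a Green potential. Fix $t>T$. On
each component $W$ of $U_t$ put $v=2\sum_{z\in S\cap W}q_zG_W(\cdot,z)$. By the
Riesz decomposition, $\psi_1+t=v+H$ with $H\le0$ harmonic on $U_t$. All forms
below are extended by zero outside $U$. Lemma \ref{l:green}\,$(i)$ gives
\begin{equation}\label{e:comp}
\begin{split}
\|c_0g\,\partial v\|_t^2&=\int_{U_t}|c_0\partial v|^2\rho(t-v-H)\\
&\le\int_{U_t}|c_0\partial v|^2\rho(t-v)=k'\hat h(t)\le\|\tF\|_t^2 .
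\end{split}
\end{equation}
So the holomorphic form $u=c_0g\,\partial H=\tF-c_0g\,\partial v$ belongs to
$\cH_t$. Its germs lie in $I_z$ for $z\in S$, and they vanish at all other
points by Lemma \ref{l:bdry}. Thus $u\in\cN_t$, and
$\|\tF-u\|_t^2=\|\tF\|_t^2+\|u\|_t^2$.

It follows that $u=0$ and that equality holds throughout \eqref{e:comp}. So $H$
is constant on each component $W$. Moreover $W$ meets $S$, because $\psi_1$ is
not constant on $W$. Equality in \eqref{e:comp} then gives
$\hat h(t-H)=\hat h(t)$, that is, $H=0$. This proves $(2)$.

If $W$ and $\alpha$ are as in $(4)$, then $\mathbb I_Wg\alpha\in\cN_t$, again by
Lemma \ref{l:bdry}. Its orthogonality to $\tF$ is statement $(4)$.

\emph{Step 4. Sufficiency.}
Assume $(1)$--$(4)$. By $(2)$, $S\neq\emptyset$, and Lemma
\ref{l:green}\,$(i)$ gives $\|\tF\|_t^2=k'\hat h(t)$ with $0<k'<+\infty$.

Let $u\in\cN_t$ and put $\alpha=u/g$ on $U_t$. This form is holomorphic outside
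a discrete set, and $\int_{U_t}|\alpha|^2\rho(-\psi_1)<+\infty$. Near a point
outside $S$ the weight $\rho(-\psi_1)$ has a positive lower bound, so $\alpha$
is holomorphic there. At $z\in S$ it is holomorphic because
$u_z\in J_z\cap H_z=I_z$. Applying $(4)$ on each component of $U_t$, we get
$(u,\tF)_t=0$. Since $\tF\in\overline{\cA_t}$, we conclude that
$G(t)=\|\tF\|_t^2=k'\hat h(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:surface}]
Assume $(1)$ and $(2)$. Lemma \ref{l:bdry} with $W=\Omega_t$ shows that
$Z_0=S$. If $J_z=I_z$ on $S$, then $\cN_t$ consists of the forms $u\in\cH_t$
for which $u/g$ is holomorphic at the points of $S$. This space is closed, by
Lemma \ref{l:key} and the maximum principle. So $\cA_t$ is closed. The form
$\tF$ has finite norm by Lemma \ref{l:green}\,$(i)$. It lies in $\cA_t$ if and
only if $f/g-c_0\partial\psi_1$ is holomorphic at each $z\in S$. Since
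$\partial\psi_1$ has a simple pole at $z$, this is the limit condition in
$(3')$.

Next, $(4)$ holds on every component $W$ for which $S\cap W$ is finite. Indeed,
$\psi_1$ is then bounded below outside a compact subset of $W$, so $\alpha$ is
square integrable on $W$. By Lemma \ref{l:green}\,$(ii)$, the image of the
measure $\alpha\wedge\db\psi_1$ under $\psi_1$ is zero, and $(4)$ follows. This
settles the finite case.

Finally, let $T$ be finite and $\Omega_T$ simply connected. As $\psi_1<-T$ is
not constant, we may identify $\Omega_T$ with $\Delta$. Letting $t\to T$ in
$(2)$ gives $\psi_1+T=2\sum q_zG_\Delta(\cdot,z)$. Write $|z|=\tanh x_z$. On
the circle of radius $\tanh x$ we have
\[
\psi_1+T\ge2\sum_{z\in S}q_z\log\tanh|x-x_z| .
\]
The right side is integrable over $x\in(0,+\infty)$, because
$\sum q_z<+\infty$. So for each $t>T$ there are such circles, with radii
tending to $1$, that miss $\Omega_t$. Every component of $\Omega_t$ is then
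relatively compact in $\Delta$, and it contains only finitely many points of
$S$.
\end{proof}

\begin{proof}[Proof of the assertions in Example \ref{ex}]
The function $\varphi$ is subharmonic because $2^{-j}\le1$. Statements $(1)$
and $(3')$ are clear, with $c_0=1$. Since $G_\Omega=G_\Delta$ on $\Omega$,
Lemma \ref{l:green}\,$(iii)$ gives $(2)$.

Let $x=-\log|w|\in[4^{j-1},4^j]$. Then $|z_j|\le|w|$ and
$2^{1-j}\ge x^{-1/2}$, so
\[
\psi(w)\le2^{1-j}G_\Delta(w,z_j)\le2^{1-j}(\log2-x)\le1-\sqrt x .
\]
Hence $\int_\Omega|dw/w|^2e^\psi<+\infty$, and $u=g\,dw/w$ belongs to $\cN_0$.
The function $e^\psi$ tends to $1$ at the unit circle and to $0$ at the origin.
Integration in polar coordinates therefore gives
\[
(u,f)_0=\int_\Omega i\,\frac{dw}w\wedge\db e^\psi=2\pi\neq0 .
\]
Thus $G(0)<\|f\|_0^2$.

If $G$ were linear, its minimal form would be a constant multiple of
$g\,\partial\psi$ by Theorem \ref{t:surface}, and it would equal $f$ by $(3')$.
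Then $G(0)\ge\lim_{t\to0+}\|f\|_t^2=\|f\|_0^2$, a contradiction.
\end{proof}

\end{document}
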